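\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Circular Coloring of Planar Graphs with Distant Short Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a Havel-type problem on circular coloring. For an odd integer $k\ge3$, let $d(k)$ be the smallest number such that a planar graph of odd girth at least $k$ maps to the cycle $C_k$ whenever its odd cycles shorter than $2k$ are pairwise at distance at least $d(k)$. We prove that $d(k)$ is finite for every odd $k$, whereas the Steinberg-type function of Hu and Li exists only for primes. We also determine its order:
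$$\Big(\frac18-o(1)\Big)k^2\le d(k)\le(36+o(1))k^2.$$
The proof shows that Jaeger's conjecture $\chi_c(G)\le2+\frac2t$ for planar graphs of girth at least $2t$ holds when the $(2t+1)$-cycles are at pairwise distance more than $108(t+2)$. Finally, we answer the two existence questions of Hu and Li on graphs without adjacent $k$-cycles. Excluding the odd cycles of length from $k+2$ to $\frac52k^2$ gives a $C_k$-coloring when $k$ is prime, and excluding those up to $9k$ gives a fractional $(k:\frac{k-1}2)$-coloring.
\end{abstract}

\section{Introduction}

The \emph{circular chromatic number} $\chi_c(G)$ is the least circumference of a circle on which the vertices of $G$ can be placed with adjacent vertices at distance at least $1$. For odd $k$, we have $\chi_c(G)\le\frac{2k}{k-1}$ if and only if $G$ has a homomorphism to $C_k$, also called a \emph{$C_k$-coloring}. The central problem for planar graphs is the dual form of Jaeger's circular flow conjecture \cite{Jaeger}.

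\begin{conjecture}\label{conj}
If $G$ is planar and has girth at least $2t$, then $\chi_c(G)\le2+\frac2t$.
\end{conjecture}

The cases $t=1,2$ are the Four Color Theorem and Gr\"otzsch's theorem. In its odd girth version \cite{Zhang}, the conjecture predicts that odd girth $2k-1$ forces a $C_k$-coloring. Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} showed that odd girth $3k-2$ suffices. Building on a recent theorem of Jafari \cite{Jafari}, Naserasr \cite{Naserasr} lowered this to $2k+1$.

The obvious necessary condition is only odd girth $k$, so one would like to know when shorter odd cycles can be allowed. For $k=3$ there are two classical approaches. Steinberg's is to exclude a range of cycle lengths. Hu and Li \cite{HL} extended it by defining $f(k)$ as the least number for which planar graphs of girth $k$ with no cycle of length from $k+1$ to $f(k)$ are $C_k$-colorable. They showed that $f(k)$ is quadratic for prime $k$, and that it does not exist for composite $k$.

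The other approach, due to Havel \cite{Havel}, is to keep the triangles far apart. For planar graphs without $5$-cycles, Borodin and Raspaud \cite{BR} proved that distance $4$ suffices, and Borodin and Glebov \cite{BG} reduced this to $2$. Dvo\v r\'ak, Kr\'al' and Thomas \cite{DKT} solved Havel's problem by showing that a large enough distance suffices for all planar graphs. We know of no theorem of this kind for $k\ge5$.

\begin{question}\label{quest}
For odd $k\ge3$, what is the least $d(k)$ such that every planar graph of odd girth at least $k$, in which any two odd cycles of length less than $2k$ are at distance at least $d(k)$, is $C_k$-colorable?
\end{question}

No restriction is placed on even cycles. Our first main result shows that Havel's approach succeeds for all odd $k$, and it gives the order of the required distance.

\begin{theorem}\label{main}
The value $d(k)$ is finite for every odd $k\ge3$. Moreover,
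$$(k-1)\Big\lfloor\frac{k-23}{8}\Big\rfloor<d(k)\le36(k+1)(k+2)+1.$$
\end{theorem}

The upper bound follows from a finer statement, in which longer cycles may lie closer together and $k$ may be even. For a cycle $C$ of length $|C|\le2k$, put
$$w(C)=2k+1-|C|\qquad\text{and}\qquad r(C)=18(k+1)(w(C)+1).$$

\begin{theorem}\label{weighted}
Let $k\ge3$ be an integer and let $G$ be a planar graph of odd girth at least $k$. If any two odd cycles $C,C'$ of length less than $2k$ are at distance more than $r(C)+r(C')$, then $\chi_c(G)\le\frac{2k}{k-1}$.
\end{theorem}

Taking $k=t+1$ gives a result at the girth of Conjecture \ref{conj}.

\begin{corollary}\label{cor}
Let $t\ge2$. If $G$ is a planar graph of odd girth at least $2t+1$ whose $(2t+1)$-cycles are pairwise at distance more than $108(t+2)$, then $\chi_c(G)\le2+\frac2t$.
\end{corollary}

Even cycles can be allowed in Steinberg's approach as well. Two cycles are \emph{adjacent} if they have a common edge. A \emph{fractional $(a:b)$-coloring} assigns $b$-subsets of an $a$-set to the vertices so that adjacent vertices get disjoint sets. Consider the planar graphs of odd girth $k$ without adjacent $k$-cycles. Hu and Li \cite[Questions 5.1 and 5.2]{HL} asked whether there is a least $g(k)$, for prime $k$, such that excluding the odd cycles of length from $k+2$ to $g(k)$ makes these graphs $C_k$-colorable. They also asked for the corresponding number $h(k)$ for fractional $(k:\frac{k-1}2)$-coloring, and suggested that it is linear in $k$. The case $k=3$ was known (see \cite{HL}). Our second main result settles the other cases.

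\begin{theorem}\label{gh}
For every prime $p\ge5$, $g(p)$ exists and $g(p)\le\frac52p^2$. For every odd $k\ge5$, $h(k)$ exists and $h(k)\le9k$.
\end{theorem}

Section \ref{s2} contains preliminaries and the lower bound in Theorem \ref{main}. We prove Theorem \ref{weighted} in Section \ref{s3} and Theorem \ref{gh} in Section \ref{s4}. Section \ref{s5} lists what remains open.

\section{Preliminaries}\label{s2}

Loops and parallel edges are allowed, and $k\ge3$ is an integer. For a vertex set $X$ of a graph $H$, let $\delta(X)$ be the set of edges leaving $X$, and let $d(X)=|\delta(X)|$. Let $e(X,Y)$ be the number of edges between disjoint sets $X$ and $Y$. We often use the identities
\begin{align}
d(X)+d(Y)&=d(X\cap Y)+d(X\cup Y)+2e(X\setminus Y,Y\setminus X)\label{sub}\\
&=d(X\setminus Y)+d(Y\setminus X)+2e\big(X\cap Y,V(H)\setminus(X\cup Y)\big).\label{posi}
\end{align}
A \emph{bond} is a minimal nonempty cut. Given a reference orientation and $x\in\mathbb R^{E(H)}$, we write $\partial x(v)$ for the net outflow at $v$. For a function $b$ on vertices, $b(X)=\sum_{v\in X}b(v)$.

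Our induction uses \emph{signed graphs}, that is, graphs with a map $\sigma:E(G)\to\{0,1\}$. An edge set or a closed walk is \emph{negative} if the sum of $\sigma$ over it is odd, and \emph{positive} otherwise. A \emph{short cycle} is a negative cycle of length at most $2k$. Let $\|a\|$ be the distance from $a$ to $0$ in $\mathbb R/2k\mathbb Z$. A \emph{coloring} of a signed graph is a map $\varphi:V(G)\to\mathbb R/2k\mathbb Z$ with
$$\|\varphi(v)-\varphi(u)-k\sigma(uv)\|\le1\quad\text{for every edge }uv.$$
An ordinary graph is given the signature $\sigma\equiv1$. Then its negative cycles are its odd cycles, and it is colorable if and only if $\chi_c(G)\le\frac{2k}{k-1}$.

\emph{Switching} at $v$ changes $\sigma$ on the non-loop edges at $v$. It preserves the signs of cycles, and it preserves colorability, since we may add $k$ to $\varphi(v)$. A subgraph without negative cycles can be switched to $\sigma\equiv0$. To \emph{contract} a non-loop edge, we first switch so that it is positive. A coloring of the contracted graph gives a coloring of the original one.

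Let $G$ be a connected signed plane graph with dual $H$. We identify $E(G)$ with $E(H)$, so $\partial x(f)$ is the sum of $x$ around the face $f$. Let $T$ be the set of faces with negative boundary walk. Then $|T|$ is even. For a set $X$ of faces, $\delta(X)$ is an edge-disjoint union of cycles of $G$, and it is negative exactly when $|X\cap T|$ is odd.

\begin{lemma}\label{dual}
The graph $G$ is colorable if and only if some $x\in[-1,1]^{E(G)}$ satisfies $\partial x\equiv k\mathbf 1_T\pmod{2k}$.
\end{lemma}

\begin{proof}
The congruence says that $k\sigma+x$ sums to $0$ modulo $2k$ around every face. This holds exactly when $k\sigma(uv)+x(uv)\equiv\varphi(v)-\varphi(u)$ for some map $\varphi$ and all edges $uv$.
\end{proof}

We use the following theorem of Jafari, whose proof rests on a lemma of Alon, Buci\'c and Davies.

\begin{theorem}[Jafari \cite{Jafari}]\label{jaf}
Let $K$ be a graph with $q\ge2$ edge-disjoint spanning trees, and let $b:V(K)\to\mathbb R$ have sum $0$. Then some $y\in[-\frac12,\frac12]^{E(K)}$ satisfies $\partial y\equiv b\pmod q$.
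\end{theorem}

In \cite[Section 3]{Jafari} it is shown that every vector in $\mathbb R^{E(K)}$ is within $\frac1{2q}$, in each coordinate, of the sum of a real circulation and an integer vector. The form above follows by applying this to $a/q$, where $\partial a=b$.

We now prove the lower bound in Theorem \ref{main}. The construction is an iterated bridge, in the spirit of those of Thomas and Walls \cite{TW} and of Kardo\v s, Narboni, Naserasr and Wang \cite{KNNW}.

\begin{proposition}\label{lower}
Let $k\ge23$ be odd and let $n=\lfloor\frac{k-23}8\rfloor$. There is a planar graph with no $C_k$-coloring whose only odd cycles shorter than $2k$ are twelve $k$-cycles at pairwise distance at least $n(k-1)$.
\end{proposition}

\begin{proof}
A \emph{$c$-gadget} is a plane graph with two terminals on its outer face, such that the colors of the terminals are at distance at least $c$ in every coloring.

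Take a $c$-gadget with terminals $y_1,y_2$, and positive integers $a,b$ with $a+b=k-1$. Join a new vertex $u$ to each $y_i$ by a path of length $a$, and a new vertex $v$ to each $y_i$ by a path of length $b$. Add a pendant path of length $3$ from $v$ to a new vertex $v'$. We claim that this \emph{$(a,b)$-extension}, with terminals $u,v'$, is a $(c-2)$-gadget.

In a coloring $\varphi$, write
$$\varphi(y_i)-\varphi(u)\equiv ka+\alpha_i,\qquad\varphi(v)-\varphi(y_i)\equiv kb+\beta_i,$$
where $|\alpha_i|\le a$ and $|\beta_i|\le b$. The two numbers $\alpha_i+\beta_i$ are congruent modulo $2k$ and have absolute value less than $k$. Hence they have a common value $\Delta$. Both $\alpha_i$ lie in $[-a,a]\cap[\Delta-b,\Delta+b]$, so
$$c\le|\alpha_1-\alpha_2|\le k-1-|\Delta|.$$
As $a+b$ is even, $\varphi(v)-\varphi(u)\equiv\Delta$. Therefore $\|\varphi(v')-\varphi(u)\|\ge k-|\Delta|-3\ge c-2$, as claimed. Note also that every path between $u$ and $v'$ has length at least $k+2$.

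Let $a=\lfloor\frac{k-3}4\rfloor\ge\frac{k-5}4$. A path of length $k-2a$ is a $2a$-gadget. Let $\Gamma_0$ be its $(a,k-1-a)$-extension. The two odd cycles of $\Gamma_0$ have lengths $k$ and $3k-2-4a\ge2k+1$. For $1\le i\le n$, let $\Gamma_i$ be the $(\frac{k-1}2,\frac{k-1}2)$-extension of $\Gamma_{i-1}$. Each new odd cycle has length at least $(k-1)+(k+2)=2k+1$. Thus $\Gamma_n$ has only one short cycle, and this cycle is at distance at least $n(k-1)/2$ from the terminals. Moreover, $\Gamma_n$ is a $c$-gadget for $c=2a-2-2n>\frac k4+1$.

Replace each edge of $K_4$ by two graphs in parallel: a copy of $\Gamma_n$, and a copy of $\Gamma_n$ followed by one edge. A cycle passing through two or more of these graphs has length at least $2k+4$, so the short cycles are as stated. In a coloring, any two vertices $u,v$ of $K_4$ would satisfy
$$\|\varphi(u)-\varphi(v)\|>\tfrac k4\qquad\text{and}\qquad\|\varphi(u)-\varphi(v)-k\|>\tfrac k4.$$
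Their colors would give four points of $\mathbb R/k\mathbb Z$ at pairwise distance more than $\frac k4$, which is impossible.
\end{proof}

\section{The coloring with distant short cycles}\label{s3}

The broad plan is that of \cite{DKT}: a minimal counterexample has few odd faces, so some short cycle is surrounded by a wide region without them, and this region is reducible. Subsection \ref{s31} provides the two reductions, and Subsection \ref{s32} combines them.

\subsection{Precoloring and reducible subgraphs}\label{s31}

Theorem \ref{jaf} cannot be applied directly to the dual, because short even faces have small degree. The next lemma removes such vertices by splitting off edges, in the manner of Mader \cite{Mader}.

\begin{lemma}\label{extend}
Let $H$ be a graph, let $S\subseteq X\subseteq V(H)$ with $|S|\ge2$, and let $m:S\to\mathbb Z$. Suppose that
$$d(Y)\ge2k+m(Y\cap S)\quad\text{for every $Y\subseteq X$ that meets $S$},$$
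with equality for $Y=X$. Then $H[X]$ has an edge. Moreover, every $x\in[-1,1]^{\delta(X)}$ whose net outflow from $X$ is congruent to $k|S|$ modulo $2k$ extends to the edges of $H[X]$, with values in $[-1,1]$, so that $\partial x\equiv k\mathbf 1_S\pmod{2k}$ on $X$.
\end{lemma}

\begin{proof}
Discard loops and double every edge. Now all degrees are even, and
\begin{equation}\label{req}
d(Y)\ge4k+2m(Y\cap S)\quad\text{for every $Y\subseteq X$ that meets $S$}.
\end{equation}
Call such a set \emph{tight} if equality holds. To \emph{split off} two edges $su,sv$ is to replace them by an edge $uv$, which is discarded if it is a loop. This keeps all degrees even, so it preserves (\ref{req}) unless a tight set separates $s$ from both $u$ and $v$. We show that every edge $su$ with $s\in X\setminus S$ can be split off with some other edge $sv$ so that (\ref{req}) is preserved.

Let $Y,Y'$ be tight sets that contain the same one of $s,u$ and avoid the other. If $Y\cap Y'$ missed $S$, then $Y\setminus Y'$ and $Y'\setminus Y$ would have the same traces on $S$ as $Y$ and $Y'$. By (\ref{posi}) and the edge $su$, one of them would violate (\ref{req}). So $Y\cap Y'$ meets $S$, and by (\ref{sub}) both $Y\cap Y'$ and $Y\cup Y'$ are tight.

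Hence there is a largest tight set $A$ containing $u$ but not $s$, and a smallest tight set $B$ containing $s$ but not $u$, whenever sets of these types exist. Since $d(A\cup\{s\})\ge d(A)$, at most half of the edges at $s$ enter $A$. Since $d(B\setminus\{s\})\ge d(B)$, at most half of them leave $B$. The edge $su$ belongs to each of these groups, and $d(s)\ge2$. So some other edge $sv$ belongs to neither, and we split off $su,sv$.

Repeat until all vertices of $X\setminus S$ are isolated. The set $X$ remains tight. Let $K$ be the resulting graph on $S$. By (\ref{req}), a partition of $S$ into $j$ parts is crossed by at least
$$\tfrac12\big(4kj+2m(S)-(4k+2m(S))\big)=2k(j-1)$$
edges of $K$. By the Nash-Williams--Tutte theorem, $K$ has $2k$ edge-disjoint spanning trees. In particular, $H[X]$ has an edge.

The edges now incident with $S$ correspond to edge-disjoint trails in the doubled graph. Since $d(X)$ has not changed, each copy of an edge $e\in\delta(X)$ starts one of these trails, and the trail ends in $S$. Give the copy the value $x(e)/2$ and continue this flow along the trail. The resulting outflow $b_0$ on $S$ has sum congruent to $k|S|$. Choose $b\equiv k\mathbf 1_S-b_0\pmod{2k}$ with sum $0$, and apply Theorem \ref{jaf} with $q=2k$. Send the values obtained along the trails corresponding to $E(K)$, and put $0$ on all unused copies and on loops. Adding the values on the two copies of each edge gives the required extension.
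\end{proof}

This bounds the number of negative faces of a critical graph, however many positive faces it has.

\begin{lemma}\label{count}
Let $G$ be a connected signed plane graph with no negative cycle shorter than $k$. Suppose that $G$ is not colorable but all its proper subgraphs are. Then the set $T$ of negative faces satisfies
$$0<|T|\le2\sum_{C\text{ short}}w(C)-2(k+1).$$
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, $T\ne\emptyset$, so $|T|\ge2$. We work in the dual $H$. For $f\in T$, choose $Y_f$ with $Y_f\cap T=\{f\}$ so that $d(Y_f)$ is minimum and, subject to this, $Y_f$ is minimal. By (\ref{posi}), these sets are pairwise disjoint. Put $m(f)=d(Y_f)-2k$.

The cut $\delta(Y_f)$ contains a negative cycle $C$ of $G$. So $m(f)\ge1-w(C)$ if $C$ is short, and $m(f)\ge1$ otherwise. Each edge is in at most two of these cuts, and hence
$$m(T)\ge|T|-2\sum_{C\text{ short}}w(C).$$

Suppose that the lemma fails. As $|T|$ is even, we get $m(T)\ge-2k$. Thus $X=V(H)$ satisfies
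$$|X\cap T|\ge2\qquad\text{and}\qquad d(X)\le2k+m(X\cap T).$$
Among all sets $X$ with these properties, choose one with $|X\cap T|$ minimum, and then with $d(X)$ minimum. Put $S=X\cap T$.

Let $Y\subseteq X$ meet $S$. If $Y\cap S\ne S$, then $d(Y)\ge2k+m(Y\cap S)$: this follows from the definition of $m$ when $|Y\cap S|=1$, and from the choice of $X$ otherwise. If $Y\supseteq S$, then $d(Y)\ge d(X)$. So after lowering one value of $m$, if necessary, to make $d(X)=2k+m(S)$, we may apply Lemma \ref{extend}.

The graph $G-E(H[X])$ is a proper subgraph, so it has a coloring. As in Lemma \ref{dual}, this gives values $x(e)\in[-1,1]$ on its edges with $\partial x\equiv k\mathbf 1_T$ at all faces outside $X$. The net outflow from $X$ is congruent to $k|T\setminus X|\equiv k|S|$. By Lemmas \ref{extend} and \ref{dual}, $G$ is colorable, a contradiction.
\end{proof}

The second reduction glues two colorings across an annulus. We view plane graphs as drawn on the sphere.

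\begin{lemma}\label{annulus}
Let $K_1,K_2$ be negative cycles of length $2k+1$ at distance at least $k+1$ in a connected signed plane graph $G$. Suppose that the closed annulus between them contains no negative face and no short cycle. Let $G_1,G_2$ be the subgraphs in the two complementary closed disks. If $G_1$ and $G_2$ are colorable, then so is $G$.
\end{lemma}

\begin{proof}
Define $x$ on $G_1$ and $G_2$ by Lemma \ref{dual}. Its sum around $K_i$ is an odd multiple of $k$, and so it is $\pm k$, because $2k+1<3k$. Replacing $x$ by $-x$ on $G_2$ if necessary, we may assume that the two sums agree when the cycles are traversed in parallel.

Let $D$ be the subgraph of the dual induced by the faces in the annulus. For $f\in V(D)$, let $b(f)$ be the contribution of the edges of $K_1\cup K_2$ to $\partial x(f)$. Then $b$ has sum $0$ and $\sum|b(f)|\le2(2k+1)$. By Lemma \ref{dual}, it suffices to find $y\in[-1,1]^{E(D)}$ with $\partial y=-b$. By the max-flow min-cut theorem, we need only check that $|b(X)|\le d_D(X)$ for every bond $\delta_D(X)$.

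Such a bond is a cycle in the graph obtained from the annulus by shrinking $K_1$ and $K_2$ to two vertices. If the cycle contains both vertices, then $d_D(X)\ge2k+2>|b(X)|$.

Otherwise, by symmetry and by taking the complement of $X$ if needed, no face in $X$ has an edge on $K_2$. Let $a$ be the number of edges of $K_1$ on faces in $X$. The symmetric difference of $K_1$ with the boundaries of these faces is a negative union of cycles in the annulus. It has $2k+1-a+d_D(X)$ edges and contains no short cycle. Therefore $d_D(X)\ge a\ge|b(X)|$.
\end{proof}

\subsection{The proof of Theorem \ref{weighted}}\label{s32}

For a short cycle $C$, let the \emph{ball} $B(C)$ be the set of vertices at distance at most $r(C)$ from $C$. Call a signed planar graph \emph{admissible} if it has no negative cycle shorter than $k$ and, apart from at most one \emph{exceptional} short cycle, the short cycles have balls that are disjoint from each other and from the exceptional cycle. The following theorem implies Theorem \ref{weighted}. Since $w(C)\le k+1$, it also gives the upper bound in Theorem \ref{main}.

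\begin{theorem}\label{signed}
Every admissible signed planar graph is colorable.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum, and fix an embedding. Subgraphs of $G$ are admissible, so $G$ is connected and Lemma \ref{count} applies. In particular, $G$ has a short cycle, and we may assume that one short cycle $C_0$ is designated as exceptional. Let $\mathcal C$ be the set of the other short cycles. Since $w(C_0)\le k+1$, we have
\begin{equation}\label{few}
0<|T|\le2\sum_{C\in\mathcal C}w(C).
\end{equation}
\emph{Mark} one vertex on each negative face.

Fix $C\in\mathcal C$. For $0\le j\le r(C)$, delete the vertices at distance less than $j$ from $C$, and let $U_j$ be the vertex set of the component containing $C_0$. These sets are nested. For $j\ge1$, both $U_j$ and its complement induce connected subgraphs, and each edge between them joins vertices at distances $j-1$ and $j$ from $C$. The \emph{$C$-level} of a vertex $v$ is the largest $j$ with $v\in U_j$. The levels of adjacent vertices differ by at most one, and an edge between different levels has both ends in $B(C)$. So a connected set disjoint from $B(C)$ lies in a single level. This applies to $B(C')$ for each $C'\in\mathcal C\setminus\{C\}$.

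Call a $C$-level less than $r(C)$ \emph{occupied} if it contains a marked vertex or such a ball $B(C')$.

\begin{claim}\label{c1}
Some $C\in\mathcal C$ has at most $2w(C)+1$ occupied levels.
\end{claim}

\noindent\emph{Proof of Claim \ref{c1}.}
Let $Z(C)$ be the set of vertices of $C$-level less than $r(C)$, and let $C'\in\mathcal C\setminus\{C\}$.

Suppose first that $B(C')$ has $C$-level $i<r(C)$. The union of $B(C)$ with all $C$-levels other than $i$ is connected, contains $C_0$ and avoids $B(C')$. So it avoids $Z(C')$. Thus $Z(C')$ is a proper subset of $Z(C)$ and lies in level $i$.

Suppose instead that $B(C')$ has $C$-level $r(C)$. Then the connected set $Z(C)$ avoids $B(C')$ and lies in a single $C'$-level. So it is either disjoint from $Z(C')$ or properly contained in it.

Hence any two of the sets $Z(C)$ are disjoint or properly nested, and a smaller one lies in a single level of a larger one. Each occupied $C$-level therefore contains either a maximal set $Z(C')\subsetneq Z(C)$, or a marked vertex for which $Z(C)$ is the smallest of these sets containing it. Each $C'$ and each marked vertex is used in this way at most once. By (\ref{few}), the total number of occupied levels is at most
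$$|T|+|\mathcal C|\le\sum_{C\in\mathcal C}(2w(C)+1).$$
As $\mathcal C\ne\emptyset$, the claim follows.\hfill$\blacksquare$

\medskip
Fix such a cycle $C$ and put $s=k+1$. Since $r(C)=9s(2w(C)+2)$, there are $9s-1$ consecutive unoccupied levels strictly between $0$ and $r(C)$. Shift the numbering so that they are the levels $1,\ldots,9s-1$, and let $W$ be their union. Let $I$ be the set of vertices of level at most $0$, and $O$ the set of those of level at least $9s$. These two sets are connected, $C$ lies in $I$, and $C_0$ lies in $O$. Every ball $B(C')$ with $C'\in\mathcal C\setminus\{C\}$ lies in $I$ or in $O$. In particular, no short cycle meets $W$.

Below we identify vertices only within $W$, create no short cycle, and then take two smaller planar graphs: $G_1$, which contains $I$ and avoids $O$, and $G_2$, which contains $O$ and avoids $I$. The balls $B(C')$ are not affected by this. So $G_1$ is admissible with exceptional cycle $C$, and $G_2$ is admissible with exceptional cycle $C_0$. By minimality, both are colorable.

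\begin{claim}\label{c2}
For each $j\in\{2s,7s\}$, the levels $j-s,\ldots,j+s$ contain a negative cycle.
\end{claim}

\noindent\emph{Proof of Claim \ref{c2}.}
Otherwise, switch so that all edges within these levels are positive. Identify the vertices of level $j$ to one vertex $z$, and delete the loops at $z$. Let $G_1$ consist of $z$ and the lower levels, and let $G_2$ consist of $z$ and the higher levels. Their underlying graphs arise from $G$ by shrinking a connected set, so they are planar. A negative cycle through $z$ must leave the levels $j-s,\ldots,j+s$, so it is not short. Thus $G_1$ and $G_2$ are colorable. After a rotation, their colorings agree at $z$ and give a coloring of $G$, a contradiction.\hfill$\blacksquare$

\medskip
Let $Q_1$ and $Q_2$ be the cycles given by Claim \ref{c2} for $j=2s$ and $j=7s$. As long as no negative cycle of length $2k+1$ meets $Q_1$, contract an edge of $Q_1$. Each step lowers the minimum length of a negative cycle meeting $Q_1$ by at most one. So no short cycle is created, and we stop with a negative cycle $K_1$ of length $2k+1$ that meets $Q_1$. All vertices of $K_1$ come from the levels $1,\ldots,4s-1$. In the same way, contracting edges of $Q_2$ gives a negative cycle $K_2$ of length $2k+1$ in the levels $5s+1,\ldots,9s-1$. Let $G'$ be the resulting plane graph. Its faces correspond to those of $G$ and have the same signs. The distance between $K_1$ and $K_2$ is more than $s$.

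Every negative face has a vertex in $I\cup O$, namely its marked vertex. Each side of $K_i$ contains a negative face, so $K_i$ separates $I$ from $O$. The vertices of level at least $4s$ form a connected set that avoids $K_1$, so $K_2$ is on the same side of $K_1$ as $O$. Likewise, $K_1$ is on the same side of $K_2$ as $I$.

Hence the closed annulus between $K_1$ and $K_2$ avoids $I\cup O$, and it contains no negative face and no short cycle. The graphs $G_1,G_2$ in the complementary disks are colorable, as noted before Claim \ref{c2}. By Lemma \ref{annulus}, $G'$ is colorable, and so is $G$. This contradiction proves the theorem.
\end{proof}

\section{The odd cycle versions of the Steinberg-type problems}\label{s4}

In this section graphs are unsigned and $k\ge5$ is odd. For odd $\ell>k$, let $\mathcal G_\ell$ be the class of planar graphs in which the $k$-cycles are pairwise edge-disjoint and all other odd cycles have length at least $\ell$.

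\subsection{Folding even faces}

\begin{lemma}\label{long}
In a graph of $\mathcal G_\ell$, every cycle $Z$ that shares an edge with a $k$-cycle $C\ne Z$ has length at least $\ell-k+2$.
\end{lemma}

\begin{proof}
The cycle $Z$ contains a path that joins two vertices of $C$ and has no edge or internal vertex in $C$. With one of the two arcs of $C$, this path forms an odd cycle of length at most $|Z|+k-2$. That cycle is adjacent to $C$, so its length is at least $\ell$.
\end{proof}

The next lemma adapts the folding lemma of Klostermeyer and Zhang \cite{KZ}, and its dual form in \cite{Zhang}, to the class $\mathcal G_\ell$.

\begin{lemma}\label{fold}
Let $G\in\mathcal G_\ell$ be a simple $2$-connected plane graph in which every $k$-cycle bounds a face. Let $F$ be an even face with no edge on a $k$-cycle. Then the boundary of $F$ has a path $uvu'$ such that identifying $u$ with $u'$ and merging parallel edges gives a graph in $\mathcal G_\ell$.
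\end{lemma}

\begin{proof}
We work in the dual. A set $X$ of faces is \emph{degenerate} if $\delta(X)$ contains an odd number of $k$-cycles and has no edge of any other $k$-cycle. It is \emph{proper} if $d(X)$ is odd and $X$ is not degenerate.

Let $X$ be proper. Remove from $\delta(X)$ all $k$-cycles that it contains. If their number is odd, also take the symmetric difference with a $k$-cycle that is partly in $\delta(X)$. We obtain a union of cycles of odd total length that contains no $k$-cycle, and it is smaller than $\delta(X)$ if anything was removed. So $d(X)\ge\ell$, and equality implies that $\delta(X)$ contains no $k$-cycle. Call a proper set \emph{tight} if $d(X)=\ell$. The complement of a tight set is tight.

Two tight sets $X,Y$ divide the faces into four \emph{corners}. The corner $X\cap Y$ is opposite to the complement of $X\cup Y$, and $X\setminus Y$ is opposite to $Y\setminus X$. We claim the following.

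\begin{quote}
$(*)$ Some two opposite corners, possibly after one $k$-face is added to both, are tight. Every edge between the other two corners lies on a $k$-cycle.
\end{quote}

Two opposite corners $Q,Q'$ have cuts of odd size, and the other two, $P,P'$, have cuts of even size. If $Q$ and $Q'$ are proper, then $(*)$ follows from (\ref{sub}) or (\ref{posi}). So suppose that $\delta(Q)$ contains the boundary of a $k$-face $f$. Neither $\delta(X)$ nor $\delta(Y)$ contains this boundary. It follows that $f\in Q$, that $f$ has no neighbor in $Q$, and that $f$ has neighbors in both $P$ and $P'$. Hence $P\cup\{f\}$ and $P'\cup\{f\}$ are proper, and
$$d(P\cup\{f\})+d(P'\cup\{f\})=d(P)+d(P')+2e(\{f\},Q')=2\ell-2e(Q\setminus\{f\},Q').$$
This proves $(*)$.

Let $e_1,\ldots,e_n$ be the edges of $F$ in cyclic order, and let $f_i$ be the face across $e_i$. No $f_i$ is a $k$-face. Suppose that the identification along $e_i,e_{i+1}$ fails. It then creates a new odd cycle shorter than $\ell$, which comes from a path between the identified vertices. The symmetric difference of this path with $\{e_i,e_{i+1}\}$ is a cut of the dual, has odd size at most $\ell$, and contains no $k$-cycle. So its size is exactly $\ell$, and it contains $e_i$ and $e_{i+1}$. Thus some tight set contains $f_i$ and $f_{i+1}$ but not $F$.

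Suppose that this happens for every $i$. Choose a tight set $X$ avoiding $F$ that contains as many consecutive $f_i$ as possible, say $f_1,\ldots,f_j$. We have $j<n$, since otherwise $X\cup\{F\}$ would be proper with a cut smaller than $\ell$. Let $Y$ be a tight set containing $f_j,f_{j+1}$ but not $F$. The edge $e_j$ joins $X\cap Y$ to the complement of $X\cup Y$, so these are the tight corners in $(*)$. Therefore $X\cup Y$, with at most one $k$-face removed, is tight. It contains $f_1,\ldots,f_{j+1}$, contrary to the choice of $X$.
\end{proof}

\subsection{The proof of Theorem \ref{gh}}

A \emph{necklace} is obtained from a path by replacing some of its edges by $k$-cycles through their two ends. Its \emph{links} are these cycles and the remaining edges, and its \emph{length} is the distance in it between the ends of the path. Hu and Li \cite[Lemma 3.2 and Corollary 4.6]{HL} proved that every precoloring of the two ends extends
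\begin{itemize}
\item[(a)] to a $C_k$-coloring, if $k$ is prime and there are at least $k-1$ links;
\item[(b)] to a fractional $(k:\frac{k-1}2)$-coloring, if the length is at least $k$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{gh}]
We treat both kinds of coloring together. For $C_k$-coloring with $k$ prime, let $\ell$ be the least odd integer above $\frac52k^2$, and put $N=\frac12(k-1)(k-2)$. For fractional coloring, put $\ell=9k+2$ and $N=k-1$. In both cases,
\begin{equation}\label{num}
5N+\tfrac52(k-1)<\ell-k+2.
\end{equation}

Suppose that $G\in\mathcal G_\ell$ is a plane graph with no coloring of the required kind and with $|V(G)|+|E(G)|$ minimum. Any two colorings of a vertex, or of a $k$-cycle, differ by a symmetry of the colors. For fractional colorings of a $k$-cycle, this holds because each color is missing from both ends of exactly one edge, and these edges determine the coloring. So colorings can be glued along vertices and $k$-cycles. It follows that $G$ is simple and $2$-connected, and that every $k$-cycle bounds a face. Clearly $G$ is not a cycle.

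By Lemma \ref{fold}, every even face has an edge on a $k$-cycle. By (a) or (b), every necklace that is attached to the rest of $G$ only at its ends has length at most $N$.

In each $k$-face, place a new vertex and join it to the boundary vertices of degree at least $3$. Then delete the edges and the other vertices of that boundary. The resulting plane graph $G'$ is connected and has no bridge, since $G$ is $2$-connected. Suppressing the vertices of degree $2$ and using Euler's formula, we find a face of $G'$ with at most five vertices of degree at least $3$. Choose a cycle $Z'$ in its boundary, through a new vertex if the boundary has one. Replace each new vertex of $Z'$ by the shorter arc of its $k$-cycle. This gives a closed trail $Z$ in $G$.

If $Z'$ has no new vertex, then $Z$ bounds an odd face of length at least $\ell$. Otherwise, $Z$ contains a cycle to which Lemma \ref{long} applies. In either case, $|Z|\ge\ell-k+2$.

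Cut $Z'$ at its vertices of degree at least $3$, adding old vertices as cut points if there are fewer than two. There are at most five pieces. Once its new end vertices are dropped, each piece is a single vertex or corresponds to a necklace attached only at its ends. So it contributes at most $N$ to $|Z|$. Each new vertex used as a cut point contributes at most $\frac{k-1}2$. Hence $|Z|\le5N+\frac52(k-1)$, contradicting (\ref{num}).
\end{proof}

\section{Concluding Remarks}\label{s5}

We have not proved Conjecture \ref{conj}, since Corollary \ref{cor} needs a distance condition on the $(2t+1)$-cycles. Apart from this one length, the range of cycles in Question \ref{quest} cannot be shortened. A construction of DeVos (see \cite{HL}) gives planar graphs of girth $2k-3$ with no $C_k$-coloring, so the cycles of length $2k-3$ cannot be left unrestricted.

\begin{question}
Does a finite distance still suffice in Question \ref{quest} if the cycles of length $2k-1$ are unrestricted?
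\end{question}

For $k=3$, this is the theorem of \cite{DKT}. A positive answer for any other $k$ would imply Conjecture \ref{conj} for $t=k-1$.

We have not optimized the constants in Theorems \ref{main} and \ref{gh}, and we do not decide the further question from \cite{HL} of whether $g(p)\le f(p)+1$. Proposition \ref{lower} shows that quadratic distance is needed even when the only short odd cycles are twelve $k$-cycles.

\begin{question}
Does $d(k)/k^2$ converge, and if so, to what limit?
\end{question}

\end{document}
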